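\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Lo}{\mathcal{L}_{\mathrm{O}}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of hypocoercivity for adaptive Langevin dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adaptive Langevin dynamics is a variant of underdamped Langevin dynamics whose friction is driven by a Nos\'e--Hoover feedback. Leimkuhler, Sachs and Stoltz proved that it converges exponentially in $L^2$ at a rate at least of order $\min(\gamma^{-1},\gamma^{-1}\eps^{-2},\gamma\eps^2,\gamma\eps^{-2})$, where $\gamma$ is the mean friction and $\eps^2$ the thermal mass. We give a short, self-contained proof of this theorem. After a rescaling of the friction variable, $\eps$ enters the generator only through a potential on $\R^{n+1}$. One elliptic inequality then controls the Hamiltonian and Nos\'e--Hoover parts together, for all values of the parameters. A variant of the argument shows that the term $\gamma\eps^2$ can be replaced by $\gamma$, so that the rate does not degenerate as the thermal mass vanishes.
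\end{abstract}

\section{Introduction}\label{sec:intro}

Langevin dynamics samples a probability density proportional to $\e^{-\beta U}$ on $\R^n$ by adding friction and noise to Hamilton's equations. The two must be in balance, which is hard to arrange when $\nabla U$ is itself evaluated with a random error of unknown size. Adaptive Langevin dynamics \cite{JL,Ding} lets the friction adjust to the kinetic energy, as in the thermostat of Nos\'e \cite{Nose}. In the normalization of \cite{LSS} it reads
\begin{equation}\label{eq:adl}
\begin{aligned}
\dd q&=p\,\dd t,\\
\dd p&=\Big(-\nabla U(q)-\frac{\xi}{\eps}\,p-\gamma p\Big)\dd t+\sqrt{\frac{2\gamma}{\beta}}\,\dd W,\\
\dd\xi&=\frac1\eps\Big(|p|^2-\frac n\beta\Big)\dd t,
\end{aligned}
\end{equation}
with $q,p\in\R^n$, $\xi\in\R$, $\gamma,\eps>0$ and $W$ a standard Brownian motion. The invariant probability measure is
\[
\pi(\dd q\,\dd p\,\dd\xi)\propto\e^{-\beta[U(q)+|p|^2/2+\xi^2/2]}\,\dd q\,\dd p\,\dd\xi .
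\]

The noise acts on $p$ alone, and convergence to $\pi$ has been studied along three lines. The first uses Lyapunov functions: Herzog \cite{Herzog} obtained exponential convergence in a weighted $L^\infty$ space, without the dependence of the rate on $\gamma$ and $\eps$.

The second is the modified $L^2$ norm of H\'erau \cite{Herau} and of Dolbeault, Mouhot and Schmeiser \cite{DMS}. Leimkuhler, Sachs and Stoltz \cite{LSS} used it to prove Theorem~\ref{thm:main} below. (We always refer to the corrected version of their paper.) Their auxiliary operator contains an $\eps$-dependent shift. The Hamiltonian, Nos\'e--Hoover and mixed terms are bounded separately, through six lemmas that use spectral calculus and partial averages in $q$ and $\xi$, and a $2\times2$ eigenvalue problem is then analyzed in four parameter regimes. Delande \cite{Delande} adapted this scheme to low temperatures.

The third line leaves the norm unchanged. Bernard, Fathi, Levitt and Stoltz \cite{BFLS} bound the inverse of the generator by Schur complements, which does not by itself give decay of the semigroup. Brigati, L\"orler and Wang \cite{BLW} obtain explicit rates for \eqref{eq:adl}, for potentials with Hessian bounded below, by the space-time method of \cite{AAMN,CLW}. This requires solving a divergence equation in space and time. Eberle and L\"orler \cite{EL} have recently replaced that step, in a general setting, by a study of the two-point motion and a Gearhart--Pr\"uss theorem.

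Our proof belongs to the second line. It is noted in \cite{BLW} that the macroscopic operator associated with \eqref{eq:adl} is, up to a rescaling, the generator of an overdamped diffusion in $(q,\xi)$. We apply such a rescaling to the \emph{full} generator, and observe that $\eps$ then survives only in a potential $V$ on $\R^{n+1}$. The rate depends on $V$ through two numbers, a Poincar\'e constant and a bound on the Hessian, and both can be read off. There is then no need to treat $q$ and $\xi$ separately, to distinguish regimes, or to use spectral calculus. The other two ingredients are known, and we prove what we use of them. One is the auxiliary operator of \cite{DMS} with its shift set to zero, which appears in \cite{BFLS} and was used for Langevin dynamics by Fan, Li and Lu \cite{FLL}. The other is Bochner's formula combined with the weighted estimate of \cite[Lemma~A.24]{Villani}, as in \cite{CLW}. Unlike \cite{BLW}, we do not track the dependence on $n$.

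Section~\ref{sec:main} contains the proof. We rescale the dynamics in Subsection~\ref{sec:norm}, list the assumptions in Subsection~\ref{sec:ass}, reduce the theorem to one inequality in Subsection~\ref{sec:conv}, and prove that inequality in Subsection~\ref{sec:proof}. Section~\ref{sec:small}, which is not needed for Theorem~\ref{thm:main}, improves the rate for small $\eps$. The appendix checks the standard fact, implicit in \cite{LSS}, that test functions form a core for the generator.

\section{Hypocoercivity of the dynamics}\label{sec:main}

\subsection{Rescaling of the friction variable}\label{sec:norm}

Multiplying $q,p,\xi$ by $\sqrt\beta$ gives a system of the form \eqref{eq:adl} with $(\beta,\eps,U)$ replaced by $(1,\sqrt\beta\,\eps,\beta U(\cdot/\sqrt\beta))$. This only changes the constants in the statements below, so we take $\beta=1$. Now set
\[
\omega=\frac{\sqrt{2n}}{\eps},\qquad z=\frac\xi\omega,\qquad x=(q,z)\in\R^{n+1},
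\]
and
\[
V(x)=U(q)+\frac{\omega^2z^2}{2},\qquad v(p)=\Big(p,\frac{|p|^2-n}{\sqrt{2n}}\Big)\in\R^{n+1}.
\]
Then $\dd x=v(p)\,\dd t$ and $\pi=\mu\otimes\pi_p$, where $\mu(\dd x)\propto\e^{-V(x)}\dd x$ and $\pi_p$ is the standard Gaussian measure. With $\nabla=\nabla_x$, the generator is $\cL=\cA+\gamma\Lo$, where
\begin{equation}\label{eq:gen}
\cA=v\cdot\nabla-\Big(\nabla_qV+\frac{\partial_zV}{\sqrt{2n}}\,p\Big)\cdot\nabla_p,\qquad \Lo=\Delta_p-p\cdot\nabla_p .
\end{equation}
The parameter $\eps$ now appears only in $V$.

Let $E=V+|p|^2/2$. Both $\cA E$ and the divergence of the vector field $\cA$ equal $-\sqrt{n/2}\,\partial_zV$, so $\cA$ is antisymmetric in $L^2(\pi)$. Denoting formal adjoints in $L^2(\pi)$ by a star, we have $\Lo=-\nabla_p^*\nabla_p$ and $\cL^*=-\cA+\gamma\Lo$.

\subsection{Assumptions and basic identities}\label{sec:ass}

We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the scalar product and norm of real $L^2(\pi)$, and $L^2_0$ for subspaces of mean zero functions. Vectors and matrices carry the Euclidean norm $|\cdot|$. The notation $a\lesssim b$ means $a\le Cb$ with $C$ depending only on $n$. The following is Assumption~1 of \cite{LSS} without its condition on $\Delta U$, which we do not need.

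\begin{assumption}\label{as:U}
The potential $U$ is smooth and $\e^{-U}$ is integrable. There are $\kappa_q,c>0$ such that $|\nabla^2U|\le c\,(1+|\nabla U|)$ and such that the probability measure $\pi_q\propto\e^{-U}\dd q$ satisfies $\kappa_q\|\varphi-\int\varphi\,\dd\pi_q\|\le\|\nabla_q\varphi\|$ for all $\varphi\in H^1(\pi_q)$.
\end{assumption}

Put
\[
\kappa=\min(\kappa_q,\omega),\qquad\Lambda=1+c+\omega,
\]
so that $\kappa\le\Lambda$. The Gaussian Poincar\'e inequality in $z$ and tensorization \cite[Chapter~4]{BGL} give the first of the two inequalities
\begin{equation}\label{eq:V}
\kappa\,\Big\|u-\int u\,\dd\mu\Big\|\le\|\nabla u\|,\qquad\quad|\nabla^2V|\le\Lambda\,(\Lambda+|\nabla V|).
\end{equation}
The second follows from $|\nabla^2V|\le|\nabla^2U|+\omega^2$.

Let $\Pi$ denote integration against $\pi_p$, and let $f^\perp=f-\Pi f$. Let $\sC$ be the space spanned by the constants and by the smooth functions that vanish for large $|q|$ and have polynomially bounded derivatives of all orders. It is stable under $\Pi$, $\cL$ and $\cL^*$, and integrations by parts in $\sC$ produce no boundary terms. The Gaussian Poincar\'e inequality in $p$ gives
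\begin{equation}\label{eq:micro}
\ip{\cL f}{f}=-\gamma\|\nabla_pf\|^2\le-\gamma\|f^\perp\|^2,\qquad f\in\sC .
\end{equation}
Let $\sC_x=\Pi\sC$ be the subspace of functions of $x$ only. The components of $v$ are centered and orthonormal in $L^2(\pi_p)$. Hence, for $u,w\in\sC_x$,
\begin{equation}\label{eq:lift}
\cL u=-\cL^*u=v\cdot\nabla u,\qquad\Pi\cL u=0,\qquad\ip{\cL u}{\cL w}=\ip{\nabla u}{\nabla w}.
\end{equation}

\subsection{Exponential convergence of the semigroup}\label{sec:conv}

The next statement is \cite[Theorem~2.1]{LSS}, with an explicit prefactor.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{as:U} there is $\overline\lambda>0$ such that, for all $\eps,\gamma>0$, $t\ge0$ and $\varphi\in L^2(\pi)$,
\begin{equation}\label{eq:decay}
\Big\|\e^{t\cL}\varphi-\int\varphi\,\dd\pi\Big\|\le\sqrt3\,\e^{-\lambda_{\eps,\gamma}t}\,\Big\|\varphi-\int\varphi\,\dd\pi\Big\|,
\end{equation}
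where
\[
\lambda_{\eps,\gamma}=\overline\lambda\,\min\Big(\frac1\gamma,\frac1{\gamma\eps^2},\gamma\eps^2,\frac\gamma{\eps^2}\Big).
\]
\end{theorem}

Integrating in time shows that $\cL$ is invertible on $L^2_0(\pi)$, with $\|\cL^{-1}\|\le\sqrt3/\lambda_{\eps,\gamma}$.

The dissipation \eqref{eq:micro} controls only $f^\perp$. Control of $\Pi f$ comes from the time derivative of a bounded quadratic form, constructed in Subsection~\ref{sec:proof}.

\begin{proposition}\label{prop:key}
Let $N=K(\gamma+\Lambda)/\kappa$, where $K\ge2$ is a sufficiently large constant depending only on $n$. There is an operator $B$ on $L^2_0(\pi)$ with $\|B\|\le N^2/(4\gamma)$ such that
\begin{equation}\label{eq:key}
\ip{\cL f}{Bf}+\ip{f}{B\cL f}\ge\frac12\|f\|^2-N^2\|f^\perp\|^2,\qquad f\in\sC\cap L^2_0(\pi).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\tau=N^2/\gamma$ and $\sH(f)=\frac\tau2\|f\|^2-\ip{f}{Bf}$, so that
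\[
\frac\tau4\|f\|^2\le\sH(f)\le\frac{3\tau}4\|f\|^2 .
\]
By \eqref{eq:micro} and \eqref{eq:key}, every $f\in\sC\cap L^2_0(\pi)$ satisfies
\[
\tau\ip{\cL f}{f}-\ip{\cL f}{Bf}-\ip{f}{B\cL f}\le-\frac12\|f\|^2\le-\frac2{3\tau}\sH(f).
\]
Since $B$ is bounded and $C_c^\infty$ is a core for $\cL$ (Appendix~\ref{app:core}), this extends to all mean zero $f$ in the domain of $\cL$. The left-hand side is the derivative of $\sH$ along the semigroup. Gr\"onwall's lemma and density therefore give \eqref{eq:decay} with the rate $1/(3\tau)$. Finally, for some $C$ independent of $\eps$ and $\gamma$,
\[
\tau=\frac{K^2(\gamma+\Lambda)^2}{\gamma\kappa^2}\le C\,(1+\eps^2)\Big(\gamma+\frac{1+\eps^{-2}}\gamma\Big)\le6C\max\Big(\gamma,\gamma\eps^2,\frac1{\gamma\eps^2},\frac{\eps^2}\gamma\Big).\qedhere
\]
\end{proof}

\begin{remark}
The expression $\gamma\kappa^2/(\gamma+\Lambda)^2$ has the form of the usual rate for underdamped Langevin dynamics \cite{CLW,FLL}. The four terms in the theorem arise because the thermostat frequency $\omega$ is the lowest frequency of $V$ when $\eps$ is large, and sets the size of $\Lambda$ when $\eps$ is small.
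\end{remark}

\subsection{Proof of Proposition~\ref{prop:key}}\label{sec:proof}

Let $\cG$ be the closure of $\cL\sC_x$ in $L^2(\pi)$, and $P$ the orthogonal projection onto $\cG$. By \eqref{eq:lift}, $\cG\subset\ker\Pi$. For $f\in L^2_0(\pi)$ and $u\in\sC_x$, \eqref{eq:V} and \eqref{eq:lift} give $|\ip fu|\le\kappa^{-1}\|f\|\,\|\cL u\|$. By the Riesz representation theorem there is a unique $Bf\in\cG$ such that
\begin{equation}\label{eq:B}
\ip{Bf}{\cL u}=\ip fu\qquad\text{for all }u\in\sC_x .
\end{equation}
We have $B=B\Pi$ and $\|B\|\le1/\kappa$. Moreover $1/\kappa\le N^2/(4\gamma)$, because $(\gamma+\Lambda)^2\ge4\gamma\kappa$.

Fix $f\in\sC\cap L^2_0(\pi)$. The left-hand side of \eqref{eq:key} is the sum of the three terms $\ip{\cL\Pi f}{Bf}$, $\ip f{B\cL f}$ and $\ip{\cL f^\perp}{B\Pi f}$.

\begin{itemize}
\item Taking $u=\Pi f$ in \eqref{eq:B} gives $\ip{\cL\Pi f}{Bf}=\|\Pi f\|^2$.

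\item For $u\in\sC_x$ we have $\ip{B\cL f}{\cL u}=\ip{\cL f}u=-\ip f{\cL u}$. Hence $B\cL f=-Pf$, and $\ip f{B\cL f}=-\|Pf\|^2\ge-\|f^\perp\|^2$.

\item For the third term we show that
\begin{equation}\label{eq:cross}
|\ip{\cL g}{B\rho}|\le N\|g\|\,\|\rho\|,\qquad g\in\sC,\quad\rho\in L^2_0(\mu).
\end{equation}
Both sides are continuous in $\rho$, so by Lemma~\ref{lem:ell}(i) below we may assume that $\rho=\nabla^*\nabla u$ with $u\in\sC_x$. Then $B\rho=v\cdot\nabla u$ by \eqref{eq:lift} and \eqref{eq:B}, and so $\|\nabla u\|\le\|\rho\|/\kappa$. Since $v$ is a quadratic polynomial in $p$, \eqref{eq:gen} gives
\[
\begin{aligned}
|\cL^*(v\cdot\nabla u)|&=\big|-v\cdot(\nabla^2u)v+(\cL^*v)\cdot\nabla u\big|\\
&\lesssim(1+|p|)^4\big(|\nabla^2u|+|\nabla V||\nabla u|+\gamma|\nabla u|\big).
\end{aligned}
\]
Squaring, integrating and applying Lemma~\ref{lem:ell}(ii), we get
\begin{equation}\label{eq:Lstar}
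\|\cL^*(v\cdot\nabla u)\|\lesssim\|\nabla^*\nabla u\|+(\gamma+\Lambda)\|\nabla u\| .
\end{equation}
The right-hand side is at most $2\kappa^{-1}(\gamma+\Lambda)\|\rho\|$, which proves \eqref{eq:cross} for $K$ large enough.
\end{itemize}
By Young's inequality and $N\ge2$, the sum of the three terms is at least
\[
\|\Pi f\|^2-\|f^\perp\|^2-N\|f^\perp\|\,\|\Pi f\|\ge\frac12\|f\|^2-\frac{3+N^2}2\|f^\perp\|^2\ge\frac12\|f\|^2-N^2\|f^\perp\|^2 .
\]
This is \eqref{eq:key}. It remains to prove the two facts on $\nabla^*\nabla=-\Delta+\nabla V\cdot\nabla$ that were used.

\begin{lemma}\label{lem:ell}
\textup{(i)} The space $\nabla^*\nabla\sC_x$ is dense in $L^2_0(\mu)$.

\textup{(ii)} For $u\in\sC_x$, we have $\|\nabla^2u\|+\big\||\nabla V||\nabla u|\big\|\lesssim\|\nabla^*\nabla u\|+\Lambda\|\nabla u\|$.
\end{lemma}

\begin{proof}
(i) If $h\in L^2(\mu)$ is orthogonal to this space, then $\nabla^*\nabla h=0$ in the sense of distributions, so $h$ is smooth by interior elliptic regularity. For $\chi\in C_c^\infty(\R^{n+1})$,
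\[
0=\ip{\nabla h}{\nabla(\chi^2h)}=\|\nabla(\chi h)\|^2-\|h\nabla\chi\|^2 .
\]
Take $\chi=1$ on $\{|x|\le R\}$ with $|\nabla\chi|\le1/R$, and let $R\to\infty$. This shows that $h$ is constant.

(ii) Let $X=\|\nabla^2u\|$, $Y=\||\nabla V||\nabla u|\|$ and $Z=\int|\nabla^2V||\nabla u|^2\,\dd\mu$, all of which are finite. Since $\partial_i^*=-\partial_i+\partial_iV$, we have $\partial_j\partial_i^*=\partial_i^*\partial_j+\partial^2_{ij}V$, and therefore
\begin{equation}\label{eq:comm}
\ip{\partial_i^*g}{\partial_j^*h}=\ip{\partial_jg}{\partial_ih}+\ip{(\partial^2_{ij}V)g}h,\qquad g,h\in\sC_x .
\end{equation}
Taking $g=\partial_iu$, $h=\partial_ju$ and summing over $i,j$ gives $X^2\le\|\nabla^*\nabla u\|^2+Z$. Next, $\partial_iV=\partial_i+\partial_i^*$, so \eqref{eq:comm} with $j=i$ and $h=g$ gives
\[
\|(\partial_iV)g\|^2\le2\|\partial_ig\|^2+2\|\partial_i^*g\|^2=4\|\partial_ig\|^2+2\ip{(\partial^2_{ii}V)g}g .
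\]
Taking $g=\partial_ku$ and summing over $i,k$ gives $Y^2\le4X^2+2\sqrt{n+1}\,Z$. Hence, by \eqref{eq:V} and the Cauchy--Schwarz inequality,
\[
X^2+Y^2\lesssim\|\nabla^*\nabla u\|^2+Z\le\|\nabla^*\nabla u\|^2+\Lambda^2\|\nabla u\|^2+\Lambda\|\nabla u\|\,Y .
\]
Young's inequality absorbs the factor $Y$ into the left-hand side.
\end{proof}

This completes the proof of Proposition~\ref{prop:key}, and hence of Theorem~\ref{thm:main}.

\section{Small thermal mass limit $\eps\to0$}\label{sec:small}

The rate in Theorem~\ref{thm:main} vanishes like $\eps^2$ as $\eps\to0$. In the proof above, this loss comes from the term $\eps^{-1}\xi p$ in $\cL^*p$. It can be avoided by replacing $p$ with a quantity that the feedback conserves.

\begin{theorem}\label{thm:small}
Under Assumption~\ref{as:U} there is $\overline\lambda>0$ such that \eqref{eq:decay} holds for all $\eps,\gamma>0$ with
\[
\lambda_{\eps,\gamma}=\overline\lambda\,\min\Big(\gamma,\frac1\gamma\Big)\min\Big(1,\frac1{\eps^2}\Big).
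\]
\end{theorem}

\begin{remark}
The Galerkin computation in \cite[Section~4.1]{LSS} shows a spectral gap of order $\eps^2$ for a harmonic potential. By Theorem~\ref{thm:small}, the untruncated generator does not behave in this way. The theorem does agree with the simulations in \cite[Section~4.2]{LSS}, where the asymptotic variances stay bounded as $\eps\to0$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:small}}

For $\eps\ge1$ the two theorems coincide, so let $\eps\le1$. In this subsection the constants in $\lesssim$ may also depend on $c$ and $\kappa_q$. Thus $\omega\ge1$, $\Lambda\lesssim\omega$ and $1/\kappa\lesssim1$. By the argument of Subsection~\ref{sec:conv}, it suffices to find an operator satisfying the conclusions of Proposition~\ref{prop:key} with $N=K'(1+\gamma)$, where $K'$ is independent of $\eps$ and $\gamma$.

\paragraph{A conserved momentum.}
Recall that $\xi=\omega z$ is a standard Gaussian variable under $\pi$. Set
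\[
m=\Big(1+\frac1n\Big)^{1+n/2}\e^{-(|p|^2+\xi^2)/(2n)}\,p,\qquad a=\e^{-\xi^2/(2n)} .
\]
The vector field $(|p|^2-n)\partial_\xi-\xi p\cdot\nabla_p$ maps $p$ to $-\xi p$ and $|p|^2+\xi^2$ to $-2n\xi$, so it annihilates $m$. (Up to a conserved factor, $m$ is the virtual momentum of \cite{Nose} for a free particle. A scalar first integral of this flow is discussed in \cite[Section~3.1]{LSS}.) Thus $\cL^*m=(\nabla U\cdot\nabla_p)m+\gamma\Lo m$. This formula and Gaussian integration give
\begin{equation}\label{eq:m}
|\cL^*m|\lesssim\gamma+|\nabla U|,\qquad\Pi m=0,\qquad\Pi(m_iv_j)=a\,\delta_{ij}\quad(i\le n,\ j\le n+1).
\end{equation}
Let a bar denote the average over $z$, and write $\tilde u=u-\bar u$. For $u\in\sC_x$ define
\[
J(v\cdot\nabla u)=v\cdot\nabla\tilde u+m\cdot\nabla_q\bar u .
\]
Since $\|\nabla_q\bar u\|\le\|\nabla u\|$, the map $J$ extends to $\cG$, with $\|J\|\lesssim1$ and $\Pi J=0$.

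\paragraph{The three terms for $JB$.}
Let $\rho=\nabla^*\nabla u$ with $u\in\sC_x$. Then $\bar\rho=\nabla_q^*\nabla_q\bar u$ and $\tilde\rho=\nabla^*\nabla\tilde u$. By \eqref{eq:lift} and \eqref{eq:m},
\begin{equation}\label{eq:first}
\ip{\cL w}{JB\rho}=\ip w{\tilde\rho+a\bar\rho}=\ip w{\rho-(1-a)\bar\rho},\qquad w\in\sC_x .
\end{equation}
The Poincar\'e inequality in $z$ gives $\|\nabla\tilde u\|^2=\ip{\tilde\rho}{\tilde u}\le\omega^{-1}\|\rho\|\,\|\nabla\tilde u\|$, that is, $\|\nabla\tilde u\|\le\|\rho\|/\omega$. So \eqref{eq:Lstar}, applied to $\tilde u$, yields $\|\cL^*(v\cdot\nabla\tilde u)\|\lesssim(1+\gamma)\|\rho\|$. Next,
\[
\cL^*(m\cdot\nabla_q\bar u)=-p\cdot(\nabla_q^2\bar u)m+(\cL^*m)\cdot\nabla_q\bar u .
\]
The proof of Lemma~\ref{lem:ell}(ii) applies on $\R^n$ with $(U,1+c)$ in place of $(V,\Lambda)$. Together with \eqref{eq:m}, it gives
\[
\|\cL^*(m\cdot\nabla_q\bar u)\|\lesssim\|\bar\rho\|+(1+\gamma)\|\nabla_q\bar u\|\lesssim(1+\gamma)\|\rho\| .
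\]
Therefore
\begin{equation}\label{eq:third}
|\ip{\cL g}{JB\rho}|\lesssim(1+\gamma)\|g\|\,\|\rho\|,\qquad g\in\sC .
\end{equation}
By Lemma~\ref{lem:ell}(i), \eqref{eq:first} and \eqref{eq:third} extend to all $\rho\in L^2_0(\mu)$.

Now let $f\in\sC\cap L^2_0(\pi)$, and take $\rho=w=\Pi f$ and $g=f^\perp$. Since $q$ and $z$ are independent, $\|(1-a)\bar\rho\|\le\|1-a\|\,\|\rho\|$. The number $\theta=1-\|1-a\|$ depends only on $n$, and it is positive because $0<a\le1$. Using also $\ip f{JB\cL f}=-\ip{f^\perp}{JPf^\perp}$, we find, for some $C\lesssim1$,
\[
\ip{\cL f}{JBf}+\ip f{JB\cL f}\ge\theta\|\Pi f\|^2-C\|f^\perp\|^2-C(1+\gamma)\|f^\perp\|\,\|\Pi f\| .
\]
By Young's inequality, $\theta^{-1}JB$ satisfies \eqref{eq:key} with $N=K'(1+\gamma)$ when $K'$ is large enough. After increasing $K'$ if necessary, we also have $\|\theta^{-1}JB\|\le(K')^2\le N^2/(4\gamma)$. \qed

\appendix
\section{The semigroup and its core}\label{app:core}

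We check that \eqref{eq:adl} defines a contraction semigroup on $L^2(\pi)$ for which $C_c^\infty(\R^{2n+1})$ is a core. The cutoff argument is the usual one; see \cite[Chapter~5]{HN}, and \cite{Delande} for the same property of \eqref{eq:adl}. Constants here may depend on all parameters.

First, $U(q)\to\infty$ as $|q|\to\infty$. Indeed, Assumption~\ref{as:U} gives $|\nabla U|^2-\Delta U\ge-b^2$ for some $b$, so $(q,s)\mapsto\e^{bs-U(q)}$ is subharmonic on $\R^{n+1}$. The mean value inequality gives $\e^{-U(q)}\le C\int_{|q'-q|\le1}\e^{-U(q')}\dd q'$, which tends to $0$. We may thus assume $U\ge1$. The energy $E=V+|p|^2/2$ then has compact sublevel sets, and
\[
|\cA E|+|\nabla_pE|\le C\sqrt E,\qquad\cL E\le CE .
\]
In particular \eqref{eq:adl} has a unique global solution. Since $\int\cL\varphi\,\dd\pi=0$ for all $\varphi\in C_c^\infty$, the measure $\pi$ is invariant \cite[Theorem~4.9.17]{EK}. The transition semigroup is therefore a strongly continuous contraction semigroup on $L^2(\pi)$. By It\^o's formula, its generator agrees with $\cL$ on $C_c^\infty$.

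This space is a core provided $(1-\cL)C_c^\infty$ is dense. Let $h\in L^2(\pi)$ be orthogonal to $(1-\cL)C_c^\infty$, so that $\cL^*h=h$ in the sense of distributions. The vector fields $\partial_{p_i}$, $[\partial_{p_i},\cA]$ and $[\partial_{p_i},[\partial_{p_i},\cA]]$ span $\R^{2n+1}$ at every point, so $h$ is smooth by H\"ormander's theorem \cite{Hormander}. Let $\chi=\chi_0(E/k)$, where $\chi_0\in C_c^\infty(\R)$ equals $1$ near $0$. Then $|\cA\chi|+|\nabla_p\chi|\le Ck^{-1/2}$, and for $k\ge1$,
\[
\|\chi h\|^2=\ip{\cL^*h}{\chi^2h}=\int h^2\big(\chi\,\cA\chi+\gamma|\nabla_p\chi|^2\big)\dd\pi-\gamma\|\nabla_p(\chi h)\|^2\le Ck^{-1/2}\|h\|^2 .
\]
Letting $k\to\infty$ gives $h=0$.

\end{document}
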